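\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbf G}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ecl}{ecl}

\title{Stable polynomials and algebraic independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fourier quasicrystal of an irreducible stable polynomial, for instance the spectrum of a
metric graph, is shown to be {\bf algebraically independent} apart from a reflection symmetry
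and $O(T^\varepsilon)$ points up to $T$. There are at most countably many exceptions up to
affine maps, and for relations of bounded length and degree and polynomial height there are none.
\end{abstract}

\maketitle

\section{Introduction}

The positive crystalline measures of Kurasov and Sarnak \cite{KS} grew out of an arithmetic
question: which additive relations hold among the eigenfrequencies of a metric graph?
We show that as a rule there are none, and no algebraic relations either.
The argument applies to all the measures built from stable polynomials.

We begin with the objects involved.

\begin{definition*}
A polynomial $P(z_1,\dots,z_n)$ is {\bf Lee--Yang} if it has no zero with all $|z_a|<1$ and no
zero with all $|z_a|>1$. Both members of a stable pair in the sense of \cite{KS} are of this
kind. Given positive {\bf frequencies} $\xi=(\xi_1,\dots,\xi_n)$, put
\begin{equation}\label{F}
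F(x)=P(e^{i\xi x})=P(e^{i\xi_1x},\dots,e^{i\xi_nx}).
\end{equation}
\end{definition*}

The zeros of $F$ are real. Their counting measure is a Fourier quasicrystal, that is, its
Fourier transform is a discrete measure of polynomial growth \cite{KS}. Every Fourier
quasicrystal on $\R$ with positive integer masses arises in this way, with $\xi_1,\dots,\xi_n$
linearly independent over $\Q$ \cite{OU,ACV}. The construction and the classification have been
carried over to $\R^d$ \cite{AKKV,Wei,AK}.

Much less is known about the arithmetic of the zeros. Binomial factors of $P$ contribute
arithmetic progressions, so let $\Lambda$ be the zero set of an irreducible factor that is not a
binomial. The basic result is

\begin{theorem*}[Kurasov--Sarnak \cite{KS}, in the form given in \cite{AV}]
A $\Q$-vector space of dimension $r$ contains at most $c(P,r)$ points of $\Lambda$.
In particular $\dim_\Q\Lambda=\infty$.
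\end{theorem*}

The known bounds for $c(P,r)$ are exponential in $r$ (see \cite{AKKV}). They give about $\log N$
linearly independent points among the first $N$, and say nothing about non-linear relations.
One expects, on the basis of Schanuel's conjecture, that the points are algebraically
independent apart from the symmetry $\gamma\mapsto-\gamma$ (see \cite{JKS}). This is the
counterpart for graphs of the linear independence hypothesis for zeros of $L$-functions
\cite{RS}. We know of no unconditional result of this kind.

We prove that, once a possible reflection symmetry is factored out, $\Lambda$ is algebraically
independent except for $O(T^\varepsilon)$ of its $\asymp T$ points in $[-T,T]$. This holds for
every $F$ outside countably many affine classes. For almost all $\xi$ no point has to be
discarded. The countably many classes include all $F$ with algebraic coefficients and
frequencies, and for them we obtain full independence only under Schanuel's conjecture.
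Unconditionally, and for every $F$, we show that only $O(T^\varepsilon)$ points take part in
relations of bounded length and degree with coefficients up to a power of $T$.

Section 2 proves one statement about dependent zeros, valid wherever an inequality of Schanuel's
type holds. In Section 3 it is applied to germs of analytic functions, which gives the result for
every $F$ (Theorem \ref{ThHeight}). In Section 4 it is applied to $\C$ itself, which gives our
main result (Theorem \ref{ThMain}). Section 5 treats the example of \cite{KS} and metric graphs,
and closes with a structure theorem for reducible $P$.

Several of the ideas are borrowed. Minimizing a predimension goes back to Hrushovski and, for
exponentials, to Zilber \cite{Zi}. Schanuel's inequality for generic powers was deduced from Ax's
theorem by Bays, Kirby and Wilkie \cite{BKW}. Combining Ax's theorem with the counting theorem of
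Pila and Wilkie \cite{PW} is a standard method in the theory of unlikely intersections \cite{HP}.
The Wronskian argument in Section 4 is modelled on \cite{BMZ}. Zeros of exponential polynomials
are studied under Schanuel's conjecture in \cite{DMT,Ma}.

\section{Dependent zeros}

\subsection*{Notations}
From now until Theorem \ref{ThLast} we assume:
\begin{enumerate}
\item $P=\sum_{m\in A}a_mz^m$, with all $a_m\ne0$, is an irreducible Laurent polynomial in
$n\ge2$ variables;
\item the Newton polytope $\Delta$ of $P$ has dimension $n$;
\item $\xi_1,\dots,\xi_n\in\R$ are linearly independent over $\Q$.
\end{enumerate}
Every irreducible non-binomial factor takes this form after a monomial change of variables that
removes superfluous variables. Let $\Lambda$ be the set of real zeros of \eqref{F}. Stability is
needed only to know that all zeros are real, so that $\#(\Lambda\cap[0,T])\asymp T$.

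We write $\G$ for the $n$-dimensional algebraic torus and $X\subset\G$ for the hypersurface
$P=0$. For an integer matrix $B$ let $\varphi_B$ be the endomorphism of $\G$ with
$\varphi_B(e^v)=e^{Bv}$, and let $[q]=\varphi_{qI}$. Call a subgroup $M\subset\Z^n$ saturated if
$\Z^n/M$ is torsion free. It then defines the subtorus $H_M=\{z: z^m=1\text{ for }m\in M\}$ of
codimension $\rk M$.

If $(m\cdot\xi)x$ and $(m'\cdot\xi)x$ lie in $2\pi\Z$ for two independent $m,m'\in\Z^n$, then
$x=0$ by (3). Hence
\begin{equation}\label{once}
\text{\it a coset of a subtorus of codimension $\ge2$ contains $e^{i\xi x}$ for at most one $x$,}
\end{equation}
and $e^{i\xi x}$ is a torsion point only for $x=0$.

\subsection*{Symmetry}
Let $S^\pm=\{c\in\G: cX^{\pm1}=X\}$. If $c\in S^+$, then $c^m$ is independent of $m\in A$, so
$S^+$ is a finite group by (2). The set $S^-$ is empty or a coset of $S^+$. So there is at most
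one real $y_0$ with $e^{i\xi y_0}\in S^-$. If it exists, $\Lambda$ is invariant under
$x\mapsto y_0-x$, and we put $\Lambda^+=\Lambda\cap(y_0/2,\infty)$. Otherwise we put
$\Lambda^+=\Lambda\setminus\{0\}$. In both cases
\begin{equation}\label{nosym}
e^{i\xi x}\ne c\,e^{\pm i\xi x'}\qquad\text{for distinct }x,x'\in\Lambda^+\text{ and all }c\in S^\pm .
\end{equation}
When $X^{-1}=X$, as for metric graphs, $\Lambda^+$ is the set of positive zeros.

\subsection*{Cosets and isogenies}
For a closed subvariety $Y\subset\G$ and a saturated $M$ put
$$Y_M=\{z: zH_M\subset Y\},\qquad Y^\flat=\bigcup_{\rk M<n}Y_M .$$
The following lemma is standard. It holds over any algebraically closed field containing the
coefficients.

\begin{lemma}\label{LeCoset}
Each $Y_M$ is closed and defined over the same field as $Y$. There is a finite family
$\mathcal M(Y)$ of saturated subgroups such that every $Y_M$ equals $Y_{M'}$ for some
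$M'\in\mathcal M(Y)$ with $M'\subset M$. In particular $Y^\flat$ is closed. If $\rk M<n$, then
$X_M$ has codimension at least $2$ in $\G$. If $\rk M\le1$, it is empty.
\end{lemma}
\begin{proof}
Split each defining equation of $Y$ into partial sums according to the classes of its exponents
modulo $M$. Then $z\in Y_M$ if and only if all these sums vanish at $z$. Let $M'$ be the
saturation of the group generated by those differences of exponents that lie in $M$. It gives the
same partial sums, and there are finitely many possible $M'$.

If $\rk M<n$, then $X_M$ is invariant under the infinite group $H_M$, while $X$ is not. So $X_M$
is a proper closed subset of the irreducible hypersurface $X$. It therefore contains no coset of
codimension $\le 1$.
\end{proof}

\begin{lemma}\label{LeIso}
Let $B$ be a non-singular integer matrix, $q$ a non-zero integer and $c\in\G$. If
$c\,\varphi_B(X)=[q]X$, then the matrix $R=B/q$ has finite order.
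\end{lemma}
\begin{proof}
Let $s=\#S^+$. After applying $[\pm s]$ to both sides we may assume that $q>0$ and that the
kernels of $\varphi_B$ and $[q]$ contain $S^+$. Let $\Delta'$ be the Newton polytope of the
irreducible hypersurface $[q]X$, which is also that of $\varphi_B(X)$. The preimage of
$\varphi_B(X)$ under the unramified map $\varphi_B$ consists of $|\det B|/s$ translates of $X$.
The same holds for $[q]$. Hence, up to translations,
$$B^t\Delta'=\frac{|\det B|}{s}\,\Delta,\qquad q\Delta'=\frac{q^n}{s}\,\Delta .$$
Thus $R^t\Delta$ is a translate of $|\det R|\,\Delta$. Comparing volumes gives
$|\det R|=|\det R|^n$, so $|\det R|=1$. Move the barycentre of $\Delta$ to the origin. Then $R^t$
permutes the vertices, which span $\R^n$.
\end{proof}

\subsection*{Schanuel's inequality}

\begin{definition*}
A {\bf Schanuel system} consists of algebraically closed fields $\F\subset\K$, of $\Q$-subspaces
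$V_0\subset V$ of $\K$, and of a homomorphism $v\mapsto e^v$ from $V$ to $\K^*$. We require that
$\K\supset\C$, that $\F$ contain $V_0$, $e^{V_0}$ and all $\xi_a$ and $a_m$, and that
\begin{equation}\label{S}
\trdeg_\F\F(w_1,\dots,w_r,e^{w_1},\dots,e^{w_r})\ge r
\end{equation}
whenever $w_1,\dots,w_r\in V$ are linearly independent over $\Q$ modulo $V_0$.

A {\bf root} is a pair $(x,v)\in\K\times V^n$ with $v-i\xi x\in\F^n$ and $e^v\in X$.
\end{definition*}

Schanuel's conjecture asserts \eqref{S} for $\K=V=\C$, $\F=\overline\Q$ and $V_0=0$. Our
unconditional systems all come from

\begin{theorem*}[Ax \cite{Ax}, Theorem 3]
Let $D_1,\dots,D_s$ be derivations of a field of characteristic zero, with common kernel $k$.
Let $w_1,\dots,w_r$ be linearly independent over $\Q$ modulo $k$, and let $u_1,\dots,u_r$ be
non-zero elements with $D_au_b=u_bD_aw_b$ for all $a,b$. Then
$$\trdeg_kk(w_1,\dots,w_r,u_1,\dots,u_r)\ge r+\operatorname{rank}(D_aw_b).$$
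\end{theorem*}

\begin{lemma}\label{LeGen}
In a Schanuel system let $v\in(V\cap\F)^n$, and let $e^v$ lie on a closed subvariety $Y$ defined
over $\F$. Then $e^v\in Y_M$, where $M=\{m\in\Z^n: m\cdot v\in V_0\}$.
\end{lemma}
\begin{proof}
The group $M$ is saturated. Choose a basis $m_1,\dots,m_n$ of $\Z^n$ whose first $\rk M$ members
span $M$. For $b\le\rk M$ we have $e^{m_b\cdot v}\in\F$. For $b>\rk M$ the elements
$m_b\cdot v$ lie in $\F$ and are independent modulo $V_0$. By \eqref{S} their exponentials are
algebraically independent over $\F$. So the coset $e^vH_M$ is defined over $\F$ and has $e^v$ as
a generic point.
\end{proof}

\subsection*{The dependence criterion}

\begin{proposition}\label{Key}
Let $(x_j,v_j)$, $0\le j\le h$, be roots in a Schanuel system, and put $z_j=e^{v_j}$. Suppose
that $x_0$ is algebraic over $\F(x_1,\dots,x_h)$. Then one of the following holds:
\begin{enumerate}[(a)]
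\item there is $M\in\mathcal M(X)$ such that $z_0\in X_M$ and $m\cdot v_0\in V_0$ for all $m\in M$;
\item $z_0=c\,z_j^{\pm1}$ for some $j\ge1$, some choice of sign and some $c\in S^\pm$.
\end{enumerate}
\end{proposition}
\begin{proof}
After discarding some roots we may assume that $x_1,\dots,x_h$ are algebraically independent over
$\F$ (possibly $h=0$).

{\it Step 1.} The $hn$ coordinates of $v_1,\dots,v_h$ are independent modulo $V_0$. Indeed,
$\sum m_j\cdot v_j\in\F$ implies $\sum(m_j\cdot\xi)x_j\in\F$. Then every $m_j\cdot\xi$ vanishes,
and so does every $m_j$.

Let $\F_1$ be the algebraic closure of $\F(x_1,z_1,\dots,x_h,z_h)$. By \eqref{S} we have
$\trdeg_\F\F_1\ge hn$. As $z_j\in X$, we also have $\trdeg_\F\F_1\le h+h(n-1)$. So equality
holds, and
\begin{equation}\label{generic}
(z_1,\dots,z_h)\text{ is a generic point of }X^h\text{ over }\F .
\end{equation}
Let $V_1$ be spanned by $V_0$ and the coordinates of $v_1,\dots,v_h$. Apply \eqref{S} to these
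coordinates together with any elements independent modulo $V_1$, and subtract $hn$. This shows
that replacing $(\F,V_0)$ by $(\F_1,V_1)$ gives another Schanuel system.

{\it Step 2.} Since $x_0\in\F_1$, we have $v_0\in\F_1^n$. Lemma \ref{LeGen} gives $z_0\in X_M$
for $M=\{m: m\cdot v_0\in V_1\}$. In particular $M\ne0$. For $m\in M$ write
$$m\cdot v_0=u(m)+\sum_{j\ge1}R_j(m)\cdot v_j,\qquad u(m)\in V_0,\quad R_j(m)\in\Q^n,$$
where $u$ and the $R_j$ are additive. Reducing modulo $\F$ gives
$(m\cdot\xi)x_0\equiv\sum_j(R_j(m)\cdot\xi)x_j$. The elements $1,x_1,\dots,x_h$ are linearly
independent over $\F$. So there are real numbers $\rho_j$ with
\begin{equation}\label{rho}
R_j(m)\cdot\xi=\rho_j\;m\cdot\xi\qquad\text{for all }m\in M .
\end{equation}
By (3), $R_j$ is zero if $\rho_j=0$, and is injective otherwise. If all $R_j$ vanish, (a) follows
from Lemma \ref{LeCoset}. So assume that $J=\{j:R_j\ne0\}$ is not empty.

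{\it Step 3.} Choose $q\ge1$ such that all $qR_j$ are integral. Let $\pi$ be the projection of
$\G$ onto the torus $\G/H_M$, whose character group is $M$. For $j\in J$ the injective map $qR_j$
on characters defines a surjective homomorphism $\psi_j:\G\to\G/H_M$. We have
$\pi(z_0)^q=c\prod_{j\in J}\psi_j(z_j)$, where the point $c=e^{qu}$ is defined over $\F$. The set
$[q]\pi(X_M)$ is closed and defined over $\F$, so \eqref{generic} gives
\begin{equation}\label{incl}
c\prod_{j\in J}\psi_j(X)\subset[q]\pi(X_M).
\end{equation}
Each $\psi_j(X)$ has codimension at most one, because $\psi_j$ is surjective. If $\rk M<n$, the
right side has codimension at least two by Lemma \ref{LeCoset}. Hence $M=\Z^n$ and $X_M=X$.

The $\psi_j$ are now isogenies, so each $\psi_j(X)$ is an irreducible hypersurface with finite
stabilizer. Suppose that $J$ contains two indices $j\ne l$, and fix a point in each remaining
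factor of \eqref{incl}. Then the hypersurface $w\,\psi_j(X)$ is the same for all
$w\in\psi_l(X)$. This is impossible, as $\psi_l(X)$ is infinite. So $J=\{j\}$. With $R$ the
transpose of $R_j$ we have obtained
\begin{equation}\label{link}
v_0=u+Rv_j,\quad u\in V_0^n,\qquad R\xi=\rho_j\xi,\qquad e^{qu}\varphi_{qR}(X)=[q]X .
\end{equation}

{\it Step 4.} By Lemma \ref{LeIso} the matrix $R$ has finite order, so its real eigenvalue
$\rho_j$ is $\pm1$. The rational matrix $R\mp I$ annihilates $\xi$, hence $R=\pm I$. Thus
$z_0=e^uz_j^{\pm1}$. Since $z_j$ is generic on $X$ over $\F$, we get $e^u\in S^\pm$. This is (b).
\end{proof}

\section{Relations of polynomial height}

In this section nothing is assumed beyond (1)--(3). The idea is to write
\begin{equation}\label{wind}
\xi x=2\pi k+\theta,\qquad k\in\Z^n,\quad\theta\in[0,2\pi)^n,
\end{equation}
and to regard a relation between zeros as an integer point on a subanalytic set. By \eqref{once},
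$x$ is determined by $\theta$.

\subsection*{Counting}
``Definable'' refers to the o-minimal structure $\R_{\rm an}$ of globally subanalytic sets. In it
definable choice holds, and definable functions of one variable are piecewise analytic
\cite{DM}. We use the following form of the Pila--Wilkie theorem.

\begin{theorem*}[Habegger--Pila \cite{HP}, Corollary 7.2]
Let $Z_\eta\subset\R^r\times\R^n$ be a definable family and $\varepsilon>0$. There is $C$ with the
following property for all $\eta$ and $T\ge1$. Suppose that more than $CT^\varepsilon$ different
$\theta$ occur in points $(p,\theta)\in Z_\eta$ with $p\in\Z^r\cap[-T,T]^r$. Then $Z_\eta$ contains
a real analytic path $(p(t),\theta(t))$, $0<t<1$, with $p(t)$ semialgebraic and $\theta(t)$
non-constant.
\end{theorem*}

Such a path is studied through its germ at a point. Let $V$ be the ring of holomorphic germs
there and $\K$ an algebraic closure of its field of fractions. Let $V_0=\C$, and let $\F$ be the
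algebraic closure of $\C(t)$ in $\K$. Ax's theorem for $d/dt$ gives transcendence degree at least
$r+1$ over $\C$, and $\trdeg_\C\F=1$. So \eqref{S} holds. We call this the {\it system of germs}.
The coordinates of $p(t)$ lie in $\F$.

\begin{lemma}\label{LeSparse}
If $Y\subset\G$ is a closed subvariety of codimension at least $2$, then for every
$\varepsilon>0$
$$\#\{x\in[-T,T]: e^{i\xi x}\in Y\}\ll T^\varepsilon .$$
For $n=2$ the number of such $x$ is finite.
\end{lemma}
\begin{proof}
For $n=2$ use \eqref{once}. We proceed by induction on $n$. The set $Y^\flat$ is a finite union
of sets $Y_M$ with $\rk M<n$. Each is the preimage of a subvariety of codimension at least $2$ in
$\G/H_M$. So the induction hypothesis bounds the number of $x$ with $e^{i\xi x}\in Y^\flat$.

For the other $x$ apply the counting theorem to
$$Z=\{(k,\theta)\in\R^n\times[0,2\pi]^n:\ 2\pi k+\theta\in\R\xi,\ \ e^{i\theta}\in Y\setminus Y^\flat\}.$$
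If the bound fails, we get germs with $\xi x=2\pi k+\theta$, $k\in\F^n$ and $\theta$ non-constant.
The group $M=\{m: m\cdot\theta\in\C\}$ then has rank less than $n$. If $M=0$, then \eqref{S}
gives $n\le\trdeg_\F\F(x,e^{i\theta})\le1+\dim Y<n$. If $M\ne0$, then $x\in\F$ and so
$\theta\in\F^n$. Lemma \ref{LeGen} then gives $e^{i\theta}\in Y^\flat$. Both are contradictions.
\end{proof}

\subsection*{Dependent points are sparse}
Put $\Lambda^+_T=\Lambda^+\cap[-T,T]$, and fix $h\ge1$ and $\eta\in\R^h$. Call a polynomial $Q$
{\it admissible} if its degree is at most $h$ and its coefficients are integers of absolute value
at most $T$. Call $\gamma\in\Lambda_T^+$ {\it dependent} if there are an admissible $Q$ and
$\gamma_1,\dots,\gamma_h\in\Lambda_T^+\setminus\{\gamma\}$ such that
$$s\mapsto Q(s,\gamma_1,\dots,\gamma_h,\eta)$$
is a non-zero polynomial vanishing at $s=\gamma$.

\begin{theorem}\label{ThHeight}
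For every $\varepsilon>0$ there is $C=C(P,\xi,h,\varepsilon)$ such that, for all $T\ge2$ and all
$\eta$, at most $CT^\varepsilon$ points of $\Lambda^+_T$ are dependent. No $h$ distinct points
among the remaining ones satisfy a non-zero admissible polynomial.
\end{theorem}
\begin{proof}
By Lemmas \ref{LeCoset} and \ref{LeSparse} we may disregard those $\gamma$ with
$e^{i\xi\gamma}\in X^\flat$. Let $Q_b$ be the polynomial of degree at most $h$ with real
coefficient vector $b$. Let $Z_\eta$ consist of all $\big((b,k_0,\dots,k_h),\theta_0\big)$, with
$k_j\in\R^n$, for which there are $\theta_1,\dots,\theta_h$ and real $x_0,\dots,x_h$ such that
\begin{itemize}
\item $\theta_j\in[0,2\pi]^n$, $\ \xi x_j=2\pi k_j+\theta_j$ and $e^{i\theta_j}\in X$ for
$0\le j\le h$;
\item $e^{i\theta_0}\notin X^\flat$, and $e^{i\theta_0}\ne c\,e^{\pm i\theta_j}$ for $j\ge1$ and
$c\in S^\pm$;
\item $s\mapsto Q_b(s,x_1,\dots,x_h,\eta)$ is a non-zero polynomial vanishing at $x_0$.
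\end{itemize}
This family is definable. By \eqref{wind} and \eqref{nosym}, each dependent $\gamma$ gives a point
of $Z_\eta$ with $(b,k_0,\dots,k_h)$ integral and of size $O(T)$. Different $\gamma$ give
different $\theta_0$.

If there are too many of them, the counting theorem provides a path on which $\theta_0$ is not
constant. Choose the remaining $\theta_j$ and the $x_j$ definably along it, and take germs at a
point where all of them are analytic. In the system of germs, $b$ and the $k_j$ have coordinates
in $\F$. So the pairs $(x_j,i\theta_j)$ are roots, and $x_0$ is algebraic over
$\F(x_1,\dots,x_h)$.

Apply Proposition \ref{Key}. The second condition above excludes (b), and allows (a) only with
$M=\Z^n$. But then $\theta_0$ is constant, a contradiction.

For the last assertion, suppose that $Q(\gamma_1,\dots,\gamma_h)=0$ with distinct $\gamma_j$, none
of them dependent. Then $Q(s,\gamma_2,\dots,\gamma_h)$ vanishes identically in $s$. So the
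coefficient of each power of $s$ is an admissible polynomial vanishing at
$(\gamma_2,\dots,\gamma_h)$. Induction on the number of variables gives $Q=0$.
\end{proof}

\begin{corollary*}
Suppose that all zeros of $F$ are real, and let $N=\#\Lambda_T^+$. For $a\ge1$, the number of
solutions in $\Lambda_T^+$ of
$$\gamma_1+\dots+\gamma_a=\gamma_1'+\dots+\gamma_a'$$
is $a!\,N^a+O(N^{a-1+\varepsilon})$. The distribution over $t\in\R$ of the wave trace
$N^{-1/2}\sum_{\gamma\in\Lambda_T^+}e^{i\gamma t}$ tends to the standard complex Gaussian as
$T\to\infty$.
\end{corollary*}
\begin{proof}
Consider more generally $a$ terms on the left and $a'\le a$ on the right, and cancel the terms
common to both sides. Every term that survives is dependent, with $h=a+a'$. Recall that
$N\asymp T$. If $a=a'$, the solutions in which one side is not a permutation of the other number
$O(N^{a-1+\varepsilon})$. If $a>a'$, there are $O(N^{a'+\varepsilon})$ solutions in all. Divided
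by $N^{(a+a')/2}$, the numbers of solutions are the mixed moments of the wave trace. So these
moments tend to the Gaussian ones.
\end{proof}

\subsection*{Remarks}
\begin{itemize}
\item Since $\varepsilon$ is arbitrary, Theorem \ref{ThHeight} also allows coefficients as large
as any fixed power of $T$.
\item By Lemma \ref{LeSparse}, two coprime polynomials give functions \eqref{F} with
$O(T^\varepsilon)$ common zeros in $[-T,T]$. Shapiro's conjecture predicts finitely many; see
\cite{DMT}.
\end{itemize}

\section{Algebraic independence}

We now remove all restrictions on the length, degree and height of the relations.

\subsection*{Exponentially algebraic numbers}
Let $\Sigma\subset\C$ be finite. Consider systems of $r$ equations in $r$ unknowns, formed from
the unknowns, $1$ and the elements of $\Sigma$ by ring operations and $\exp$. The coordinates of
their solutions with non-zero Jacobian form a set $\ecl(\Sigma)$. It is countable, since such
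solutions are isolated. Put $\E=\ecl(\emptyset)$. An {\it exponential derivation} is a derivation
$D$ of $\C$ with $De^x=e^xDx$ for all $x$.

\begin{theorem*}[Kirby \cite{Ki}, Theorem 1.1]
$\ecl(\Sigma)$ is the common kernel of the exponential derivations that vanish on $\Sigma$.
\end{theorem*}

The common kernel $k$ of any set of exponential derivations is an algebraically closed field, and
$x\in k$ if and only if $e^x\in k$. This applies in particular to $\E$.

\begin{definition*}
An {\it affine transform} of $F$ is a function $a\,e^{ibx}F(\rho x+y)$ with $a,y\in\C$,
$b,\rho\in\R$ and $a\rho\ne0$. A function $\sum c_se^{i\omega_sx}$, with distinct $\omega_s$ and
non-zero $c_s$, is {\it defined over} $k$ if all $c_s$ and $\omega_s$ lie in $k$. We call $F$
{\bf special} if some affine transform of $F$ is defined over $\E$.
\end{definition*}

Up to affine transforms there are only countably many special $F$. By (2), $F$ is not special as
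soon as a single ratio $\xi_a/\xi_b$ lies outside $\E$.

\subsection*{Two lemmas}

\begin{lemma}\label{LeLaurent}
A finite-dimensional $\Q$-subspace $U\subset\C$ contains only finitely many points of $\Lambda$.
\end{lemma}
\begin{proof}
This is the argument of \cite{KS}. The group $e^{i\xi U}$ has finite rank. By Laurent's theorem
\cite{Lau}, its intersection with $X$ lies in finitely many cosets of subtori contained in $X$.
These have codimension at least $2$ by Lemma \ref{LeCoset}, and \eqref{once} applies.
\end{proof}

\begin{lemma}\label{LeWronski}
Let $D$ be an exponential derivation with kernel $k$, and suppose that no affine transform of $F$
is defined over $k$. Let $W\subset\C$ be a finite-dimensional $\Q$-subspace, and put
$$U=\{x\in\C: i\xi x\in(k+W)^n\}.$$
Then $\Lambda\cap U$ has $O(T^\varepsilon)$ points in $[-T,T]$, and is finite if $n=2$.
\end{lemma}
\begin{proof}
Suppose first that $\xi/\xi_1\notin k^n$. Then $\xi x\in k^n$ only for $x=0$. So $U$ embeds in the
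finite-dimensional $\Q$-space $((k+W)/k)^n$, and Lemma \ref{LeLaurent} applies.

Now let $\xi/\xi_1\in k^n$. The numbers $\omega_m=m\cdot\xi/\xi_1$, $m\in A$, are then distinct
elements of $k$. For $x\in\Lambda\cap U$ put $w=D(\xi_1x)$ and $u_m=a_me^{i(m\cdot\xi)x}$. Note
that $w$ lies in the $k$-span of $D(W)$. Let $\nu_1,\dots,\nu_r$ be a $k$-basis of this span, and
write $w=\sum t_s\nu_s$ with $t\in k^r$.

We have $Du_m=(Da_m/a_m+i\omega_mw)u_m$. By induction, $D^ju_m/u_m$ is a polynomial in
$w,Dw,D^2w,\dots$ of degree at most $j$. Its coefficients do not depend on $x$, and its part of
degree $j$ is $(i\omega_mw)^j$. Since $\sum u_m=0$, the Wronskian
$\det(D^ju_m)_{0\le j<\#A,\ m\in A}$ vanishes. Dividing it by $\prod u_m$ gives an equation
$$\Psi(t)=\kappa\Big(\sum t_s\nu_s\Big)^d+(\text{terms of lower degree in }t)=0,\qquad
d=\binom{\#A}{2}.$$
Here $\Psi\in\C[t]$ is independent of $x$, and $\kappa\ne0$ is a Vandermonde determinant.

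Expand the coefficients of $\Psi$ in a basis of $\C$ over $k$. This gives a system of equations
over $k$ of degree at most $d$. Their parts of degree $d$ have no common zero in
$k^r\setminus\{0\}$, because the $\nu_s$ are independent over $k$. The projective variety defined
by the system misses the hyperplane at infinity, so it is finite. Thus $w$ takes finitely many
values. Hence $\Lambda\cap U$ lies in finitely many classes $y+\xi_1^{-1}k$.

Fix such a $y$ and put $P_y(z)=P(e^{i\xi y}z)$. Write $P_y=\sum\beta_sP_s$, with the $\beta_s$
linearly independent over $k$ and the $P_s\ne0$ polynomials over $k$ with exponents in $A$. For a
zero $x$ in the class of $y$, the point $e^{i\xi(x-y)}$ has coordinates in $k$. So it lies on the
common zero set $Y$ of the $P_s$.

Suppose that $Y$ has a component of codimension one. As $P_y$ is irreducible and vanishes on $Y$,
it then divides every $P_s$. Comparing Newton polytopes, $P_s$ is a constant multiple of $P_y$.
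So a multiple of $F(y+x/\xi_1)$ is defined over $k$, contrary to assumption. Hence $Y$ has
codimension at least two, and Lemma \ref{LeSparse} applies to $e^{i\xi y}Y$.
\end{proof}

\subsection*{The main theorem}
Let $K$ be the field generated over $\Q$ by the frequencies $\xi_a$ and the coefficients $a_m$.

\begin{theorem}\label{ThMain}
Under the assumptions {\rm(1)--(3)} the following hold.
\begin{enumerate}[i)]
\item If $F$ is not special, there is $E\subset\Lambda$ such that $\Lambda^+\setminus E$ is
algebraically independent over $K$ and
$$\#(E\cap[-T,T])\ll_\varepsilon T^\varepsilon\qquad\text{for every }\varepsilon>0 .$$
If $n=2$, the set $E$ is finite.
\item Fix $P$ and normalize $\xi_1=1$. For almost every $(\xi_2,\dots,\xi_n)$ the whole of
$\Lambda^+$ is algebraically independent over $K$. If $n=2$, this holds for every $\xi_2$ outside
the countable set $\ecl(\{a_m\})$.
\item Schanuel's conjecture implies that i) holds for every $F$, with $E$ finite.
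\end{enumerate}
\end{theorem}
\begin{proof}
In each case we construct a Schanuel system with $\K=V=\C$ and the usual exponential. Every
$x\in\Lambda$ gives the root $(x,i\xi x)$. Let $E$ be the set of $x\in\Lambda$ whose root
satisfies alternative (a) of Proposition \ref{Key}. By that proposition and \eqref{nosym}, no
point of $\Lambda^+\setminus E$ is algebraic over the field generated by $\F$ and the other
points of $\Lambda^+$. Since $\F\supset K$, it remains to construct the system and to bound $E$.

{\it i)} Fix an affine transform of $F$ of the form $\widetilde F=1+e^{ix}+\cdots$. Some
coefficient or frequency of $\widetilde F$ lies outside $\E$. By Kirby's theorem there is an
exponential derivation $D$ that does not vanish on it. Let $k=\ker D$.

No affine transform $G$ of $F$ is defined over $k$. To see this, write
$\widetilde F(x)=a\,e^{ibx}G(\rho x+y)$ and compare the terms $1$ and $e^{ix}$. If $G$ were defined
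over $k$, their frequencies would give $b,\rho\in k$. The ratio of their coefficients would give
$e^{iy/\rho}\in k$, hence $y\in k$, and then $a\in k$. So $\widetilde F$ would be defined over $k$.

Let $\F_0$ be the field generated by $k$ and $K$. For a finite-dimensional $\Q$-subspace
$W\subset\C$ put
$$\delta(W)=\trdeg_{\F_0}\F_0(W,e^W)-\dim_\Q\big((W+k)/k\big).$$
By Ax's theorem $\delta(W)\ge-\trdeg_k\F_0>-\infty$. Choose $W$ with $\delta(W)$ minimal. Let
$V_0=k+W$, and let $\F$ be the algebraic closure of $\F_0(W,e^W)$. If $w_1,\dots,w_r$ are
independent modulo $V_0$, then
$$0\le\delta\Big(W+\sum\Q w_b\Big)-\delta(W)=\trdeg_\F\F(w_1,\dots,w_r,e^{w_1},\dots,e^{w_r})-r ,$$
which is \eqref{S}.

Let $x\in E$, with $M$ as in (a). If $\rk M<n$, then $e^{i\xi x}\in X^\flat$, and such $x$ are
counted by Lemma \ref{LeSparse}. If $M=\Z^n$, then $i\xi x\in(k+W)^n$, and such $x$ are counted by
Lemma \ref{LeWronski}.

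{\it ii)} Suppose that each $\xi_a$, $a\ge2$, lies outside the set $\ecl$ of the coefficients of
$P$ and the other frequencies. For given $a$ this fails on a $\sigma$-compact set which meets each
line parallel to the $a$-th axis in a countable set. So by Fubini's theorem the supposition holds
almost everywhere. For $n=2$ it says that $\xi_2\notin\ecl(\{a_m\})$.

Kirby's theorem gives exponential derivations $D_2,\dots,D_n$ that vanish on the $a_m$ and satisfy
$D_a\xi_b=\delta_{ab}$. Let $k$ be their common kernel. Take $V_0=k$, and let $\F$ be the algebraic
closure of $k(\xi)$.

Let $w_1,\dots,w_r$ be independent modulo $k$. Adjoin $s$ of the $\xi_a$ to obtain a basis,
modulo $k$, of the span of all the $w_b$ and $\xi_a$. The Jacobian of this basis has rank $n-1$.
By Ax's theorem the basis and its exponentials generate a field of transcendence degree at least
$r+s+n-1$ over $k$. Omitting the $s$ extra exponentials costs at most $s$, and passing from $k$ to
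$\F$ costs $n-1$. This gives \eqref{S}.

Let $x\in E$. By Lemma \ref{LeCoset} the group $M$ in (a) has rank at least $2$. So
$(m\cdot\xi)x$ and $(m'\cdot\xi)x$ lie in $k$ for two independent $m,m'$. If $x\ne0$, then
$m\cdot\xi=c\,m'\cdot\xi$ with $c\in k$. As $1,\xi_2,\dots,\xi_n$ are linearly independent over
$k$, this forces $m=cm'$, a contradiction. Thus $E\subset\{0\}$.

Finally $0\notin\Lambda^+$. Indeed, if $y_0$ exists, then $e^{i\xi y_0}$ lies in the finite set
$S^-$, which is defined over $k$. So $\xi y_0\in k^n$ and $y_0=0$.

{\it iii)} Put $\delta(W)=\trdeg_KK(W,e^W)-\dim_\Q W$. Schanuel's conjecture gives
$\delta(W)\ge-\trdeg_\Q K$. As in i), a minimizer $W$ yields a Schanuel system, now with $V_0=W$
and $\F$ the algebraic closure of $K(W,e^W)$. Choose a non-zero $m$ in each non-zero
$M\in\mathcal M(X)$. Then $E$ lies in the finitely many spaces $(i\,m\cdot\xi)^{-1}W$. It is finite
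by Lemma \ref{LeLaurent}.
\end{proof}

{\bf Remarks to Theorem \ref{ThMain}}:
\begin{itemize}
\item In i) the dimension over $\Q$ of the first $N$ points of $\Lambda^+$, and even their
transcendence degree, is $N-O(N^\varepsilon)$.
\item The field $\E$ contains $\overline\Q$, $\pi$ and the logarithms of algebraic numbers. When
all data lie in $\E$ we do not improve unconditionally on the lower bound of order $\log N$ for
the dimension. Theorem \ref{ThHeight} does apply to these $F$.
\end{itemize}

\section{The lasso and other graphs}

The first example in \cite{KS} comes from the lasso graph. It is the case $\tau=3$ of
$$P_\tau(z_1,z_2)=1-\tau^{-1}z_1+\tau^{-1}z_2^2-z_1z_2^2,\qquad\tau>1 .$$
This polynomial is linear in $z_1$ with coprime coefficients, so it is irreducible. Its Newton
polytope is a rectangle, and $X^{-1}=X$. It is Lee--Yang, because on $X$ we have
$z_1=(\tau+z_2^2)/(1+\tau z_2^2)$. For $\xi=(1,\alpha)$ with $\alpha>0$ irrational, $\Lambda^+$
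consists of the positive solutions $\gamma_1<\gamma_2<\cdots$ of
$$\tau\sin\big((\tfrac12+\alpha)\gamma\big)+\sin\big((\tfrac12-\alpha)\gamma\big)=0 .$$

\begin{theorem}\label{ThLasso}
The numbers $\gamma_j$ have the following properties.
\begin{enumerate}[i)]
\item If $\tau=3$ and $\alpha\notin\E$, all the $\gamma_j$ are algebraically independent over
$\Q(\alpha)$.
\item If $\tau\notin\E$, then for every irrational $\alpha$, for instance $\alpha=\sqrt2$, all but
finitely many $\gamma_j$ are algebraically independent over $\Q(\alpha,\tau)$.
\item For every $\tau$ and every irrational $\alpha$, the $\gamma_j\le T$ contain
$O(T^\varepsilon)$ non-constant three-term progressions and $O(T^\varepsilon)$ solutions of
$\gamma_a+\gamma_b=\gamma_c$.
\item If $\tau=3$, then for every irrational $\alpha$ only finitely many ratios
$\gamma_a/\gamma_b$ with $a\ne b$ are rational.
\end{enumerate}
\end{theorem}
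\begin{proof}
{\it i)} This is Theorem \ref{ThMain} ii).

{\it ii)} The coefficients of $F$ at the frequencies $0,1,2\alpha,1+2\alpha$ satisfy
$c_1c_{2\alpha}/(c_0c_{1+2\alpha})=\tau^{-2}$. This ratio is unchanged by affine transforms. So
$F$ is not special, and Theorem \ref{ThMain} i) applies.

{\it iii)} Every term of such a relation is dependent in the sense of Theorem \ref{ThHeight}.

{\it iv)} Let $q\gamma_a=p\gamma_b$ with positive integers $p\ne q$, and put
$z=e^{i\xi\gamma_b}$. Then $z^p\in[q]X$. If $z$ were not algebraic, it would be a generic point of
the curve $X$ over $\overline\Q$. This would give $[p]X=[q]X$, contrary to Lemma \ref{LeIso}. So
$e^{i\gamma_b}$ and $e^{i\alpha\gamma_b}$ are algebraic, and likewise for $\gamma_a$.

The six exponentials theorem \cite{La} says that if $x_1,x_2,x_3$ and $y_1,y_2$ are two families,
each linearly independent over $\Q$, then some $e^{x_ry_s}$ is transcendental. Hence the $x$ with
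$e^{ix}$ and $e^{i\alpha x}$ both algebraic form a $\Q$-space of dimension at most $2$. Now apply
Lemma \ref{LeLaurent}.
\end{proof}

Next let $\Gamma$ be a connected simple graph with $n\ge3$ edges and no vertex of degree $2$.
Give it rationally independent edge lengths $\x_1,\dots,\xi_n$ and the standard vertex
conditions. The positive eigenvalues of the Laplacian are the squares of the positive zeros of
\eqref{F}, where $P$ is the secular polynomial of $\Gamma$. This $P$ has rational coefficients and
satisfies $X^{-1}=X$. It is irreducible by a theorem of Kurasov and Sarnak
\cite[Chapter 7]{Ku}. Its constant term is $1$. For an edge $e$ whose ends have degrees $d,d'$,
the coefficient of $z_e^2$ is $-(2/d-1)(2/d'-1)\ne0$, so (2) holds. Normalize $\xi_1=1$. Our
theorems then answer the question of the Introduction for the distinct positive eigenvalues as
follows:
\begin{enumerate}[(A)]
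\item for almost all lengths, all the eigenvalues are algebraically independent;
\item for all but countably many length vectors, namely unless all lengths lie in $\E$, this holds
after discarding $O(N^\varepsilon)$ of the first $N$ eigenvalues;
\item for all lengths, only $O(N^\varepsilon)$ of the first $N$ are dependent in the sense of
Theorem \ref{ThHeight}, and the wave trace is asymptotically Gaussian;
\item for all lengths, Schanuel's conjecture implies that all but finitely many eigenvalues are
algebraically independent.
\end{enumerate}

Reducible polynomials produce further relations, as the product $F(x)F(2x)$ shows. We finish by
proving that they too are affine and finite in number. The result refines the decomposition in
\cite[Theorem 3]{KS}.

\begin{theorem}\label{ThLast}
Let $\Lambda$ be the support of a Fourier quasicrystal on $\R$ with positive integer masses,
written as the zero set of \eqref{F} with rationally independent $\xi$. Suppose that no
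irreducible non-binomial factor of $P$ gives a special function. Then
$$\Lambda=L_1\cup\dots\cup L_\nu\cup E\cup\Lambda',$$
where
\begin{enumerate}[i)]
\item $L_1,\dots,L_\nu$ are full arithmetic progressions;
\item $E$ has $O(T^\varepsilon)$ points in $[-T,T]$, for every $\varepsilon>0$;
\item there are a set $\mathcal B\subset\Lambda'$, algebraically independent over $\Q$, and
finitely many affine maps $\sigma$ of $\R$, such that
$\Lambda'\subset\bigcup_\sigma\sigma(\mathcal B)$.
\end{enumerate}
Under Schanuel's conjecture this holds without the hypothesis on the factors, and $E$ is finite.
\end{theorem}
\begin{proof}
The binomial factors give the $L_j$. Put each remaining factor in the form (1)--(3), with its own
hypersurface $X_s$ in a torus of dimension $n_s$ and its own frequencies $\xi^{(s)}$.

Construct a single Schanuel system as in the proof of Theorem \ref{ThMain} i) or iii), with $K$
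generated by the data of all the factors. In case i), take for $D$ a generic linear combination
of the derivations chosen for the individual factors. Let $E$ be the union of the exceptional
sets of the factors. The bounds already proved apply to each of them. Let $\Lambda'$ consist of
the remaining zeros of these factors. Let $\mathcal B\subset\Lambda'$ be a maximal subset
algebraically independent over $\F$.

Any $x_0\in\Lambda'\setminus\mathcal B$ is algebraic over $\F(x_1,\dots,x_h)$ for some
$x_j\in\mathcal B$. Steps 1--3 in the proof of Proposition \ref{Key} apply when the roots belong
to different factors, with one addition. Once $M$ is known to have full rank, $\psi_j$ is a
surjection from the torus of $x_j$ onto that of $x_0$. If its kernel were infinite, the image of
the hypersurface of $x_j$ would be dense, since that hypersurface has finite stabilizer. This
would contradict \eqref{incl}, so $\psi_j$ is again an isogeny.

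Let $x_0$ and $x_j$ belong to the factors $s$ and $s'$. Then \eqref{link} becomes
$x_0=y+\rho x_j$, where
\begin{equation}\label{link2}
R\xi^{(s')}=\rho\,\xi^{(s)},\qquad e^{iq\xi^{(s)}y}\varphi_{qR}(X_{s'})=[q]X_s .
\end{equation}
It remains to show that for given $s,s'$ at most two pairs $(\rho,y)$ satisfy \eqref{link2}.

Take two solutions $(R,\rho,y)$ and $(R',\rho',y')$ with a common $q$. Then
$\varphi_{qR}(X_{s'})$ is a translate of $\varphi_{qR'}(X_{s'})$. Apply the isogeny given by a
suitable integer multiple of $R'^{-1}$. Lemma \ref{LeIso} shows that $R'^{-1}R$ has finite order.
It has the eigenvector $\xi^{(s')}$ with eigenvalue $\rho/\rho'$, so $R=\pm R'$ as in Step 4. If
$R=R'$, then $e^{iq\xi^{(s)}(y-y')}$ lies in the finite stabilizer of $[q]X_s$, and so $y=y'$.
These maps $x\mapsto y+\rho x$, together with the identity, are the required $\sigma$.
\end{proof}

\end{document}
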